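\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib,parskip}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$}

\begin{document}

\title{Competitive equilibrium and the Marshallian path:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This note gives a simpler proof of Rasooly's theorem that trade along a `Marshallian path' ends at the competitive equilibrium price. The existing proof works out where trade stops and then shows that the price there clears the market. We show that the stopping point need not be found. Once trade reaches the equilibrium quantity, a single chain of inequalities fixes the final price. We also shorten the proof of the companion result on equilibrium preserving shifts, and show that our argument covers the shifted markets, whose value distributions may have atoms and gaps.
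\end{abstract}

\section{Introduction}

In \textit{The Positive Theory of Capital}, \cite{bb} asks his readers to picture a market for horses. However many people attend, he argues, the price is hemmed in by the valuations of just a few of them: the `marginal pairs' who only just trade, or only just fail to. How eager the other traders may be makes no difference.

A descendant of this idea has been used to explain why experimental double auctions, beginning with those of \cite{smith}, so often arrive at competitive prices. \cite{brewer} discuss the `Marshallian path', along which the keenest remaining buyer always trades with the keenest remaining seller, so that the range of acceptable prices narrows over time. \cite{plott} stress that trades along this path leave the equilibrium unchanged, and find experimental support for the trading order. \cite{rasooly} formalises the path for a continuum of traders and proves that its final price is the competitive one. This result, his Proposition 2, is the theorem on which his account of equilibration rests. His is the only formal proof of it that we know.\footnote{In recent related work, \cite{riane} study a bargaining market with random meetings and show that a price bracket eventually separates the remaining buyers from the remaining sellers. Their traders do not follow the Marshallian order.}

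Here we give a simpler proof. For an illustration, let valuations on each side of the market be spread evenly between \pounds 0 and \pounds 100. The median buyer and the median seller both value the good at \pounds 50, so trade cannot stop before their turn. From their turn onward, no seller accepts less than \pounds 50 and no buyer pays more. The last price is therefore \pounds 50, whoever the last traders may be.

The general proof is no longer than this example. It retains the idea, due to the authors above, of squeezing the price between the demand and supply schedules. What it removes is the identification of the last trade, which is the main step of the existing proof. We also give a shorter proof of Rasooly's other formal result, his Proposition 1, which says that certain downward shifts in valuations preserve the equilibrium. Both results are proved under their original hypotheses, and we use no result from his paper.

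We proceed as follows. Section \ref{shifts} sets out the market and the shifts. Section \ref{path} presents the main result, and Section \ref{understanding} compares our proof with the earlier one. Section \ref{conclusion} concludes. The proofs are in Appendix \ref{proofs}.

\section{Equilibrium preserving shifts}\label{shifts}

We adopt the model of \cite{rasooly}. There is a unit mass of buyers, who each want one unit of a good, and a unit mass of sellers, who each hold one. Their valuations $V_b$ and $V_s$ have continuous distribution functions $F$ and $G$, with supports $[0,\bar v_b]$ and $[0,\bar v_s]$, where $\bar v_b,\bar v_s>0$. Each of $F$ and $G$ is thus an increasing bijection from its support to $[0,1]$, and we write $F^{-1}$ and $G^{-1}$ for the inverses. At a price $x\ge 0$, demand and supply are
\[
d(x)=\mathbb P(V_b\ge x)=1-F(x), \qquad s(x)=\mathbb P(V_s\le x)=G(x).
\]
A \textit{competitive equilibrium price} is a zero of the excess demand $e=d-s$.

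Before stating any results, we check that there is exactly one such price. Let $m=\min\{\bar v_b,\bar v_s\}$. The function $e$ is continuous and weakly decreasing, and it decreases strictly on $[0,m]$ from $e(0)=1$ to $e(m)=-\min\{F(m),G(m)\}<0$. So it has a unique zero $p^*$, and $0<p^*<m$. In particular, $p^*$ is interior to both supports. We denote the equilibrium quantity by
\[
q=G(p^*)=1-F(p^*).
\]

Rasooly's `demand contractions' and `supply expansions' obey the same conditions, so one definition serves for both.

\begin{definition}\label{def:shift}
An equilibrium preserving shift of one side of the market is a measurable map $\tau$ from that side's valuations to $[0,\infty)$ such that, for some $a<p^*<b$,
\begin{enumerate}
\item $\tau(v)\le v$ when $v\le a$;
\item $\tau(v)=v$ when $a<v<b$;
\item $b\le\tau(v)\le v$ when $v\ge b$.
\end{enumerate}
\end{definition}

In his notation, $a=p^*-\epsilon^-$ and $b=p^*+\epsilon^+$. These numbers may differ between buyers and sellers.

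\begin{proposition}[Rasooly]\label{prop1}
If $\tau_b$ and $\tau_s$ are equilibrium preserving shifts, then $p^*$ is the unique competitive equilibrium price of the market with valuations $\tau_b(V_b)$ and $\tau_s(V_s)$.
\end{proposition}

The reason is that no valuation is moved across any price close to $p^*$. At such prices, therefore, nobody's decision changes; and monotonicity rules out equilibria further away.\footnote{A shift can create atoms, so it may matter whether indifferent traders are counted in demand and supply. We count them, but the proof is the same if either side's are left out.}

\section{The Marshallian path}\label{path}

We now let the traders of the original market pair off and leave. Trades are indexed by $t\in[0,T]$, where $T\in[0,1]$ is the total volume. In trade $t$, a buyer with valuation $v_b(t)$ pays $p(t)$ to a seller with valuation $v_s(t)$. The following definition is Rasooly's.

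\begin{definition}\label{def:path}
The functions $(v_b,v_s,p)$ form a Marshallian path if
\begin{enumerate}
\item $v_b(t)=F^{-1}(1-t)$ and $v_s(t)=G^{-1}(t)$ for each $t\in[0,T]$;
\item a unit $i\in[0,1]$ satisfies $i\le T$ exactly when $F^{-1}(1-i)\ge G^{-1}(i)$;
\item $v_s(t)\le p(t)\le v_b(t)$ for each $t\in[0,T]$.
\end{enumerate}
\end{definition}

In words, buyers trade in descending order of valuation and sellers in ascending order; a pair trades precisely when some price suits both; and nobody trades at a loss. We can now state the main result.

\begin{proposition}[Rasooly]\label{prop2}
Every Marshallian path has final price $p(T)=p^*$.
\end{proposition}

The role of the median traders in our example is now played by the buyer and seller of unit $q$. Both value the good at $p^*$, so they trade. The last seller's valuation is then at least $p^*$ and the last buyer's is at most $p^*$, which leaves only one price.

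\section{Understanding the simplification}\label{understanding}

To see what has been saved, it helps to recall the proof in \citet[Appendix A]{rasooly}. It introduces the gap $\phi(i)=F^{-1}(1-i)-G^{-1}(i)$ and takes four steps.
\begin{enumerate}
\item[(i)] The gap is continuous and strictly decreasing, positive at $0$ and negative at $1$. It therefore has a unique root.
\item[(ii)] By both directions of condition 2, this root is $T$.
\item[(iii)] Hence $v_s(T)=v_b(T)$, and condition 3 forces $p(T)$ to equal their common value.
\item[(iv)] Applying $F$ and $G$ shows that this value clears the market. By uniqueness of the equilibrium, it is $p^*$.
\end{enumerate}

That proof is already elementary, but it finds the crossing of supply and demand twice: once on the price axis, in order to define $p^*$, and again on the quantity axis. It must then show that the two crossings agree. Our proof uses only the first crossing, which is needed to state the theorem in any case. There is no gap function, no second use of the intermediate value theorem, and no closing appeal to uniqueness.

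Our proof also needs less than the familiar diagram, in which one argues that trade stops exactly where the curves meet. We use only $T\ge q$, and hence only the half of condition 2 which says that feasible trades take place. Of the inverse distribution functions, we use only that they are weakly increasing and that
\begin{equation}\label{touch}
G^{-1}(q)=p^*=F^{-1}(1-q).
\end{equation}

This matters if one wishes to combine the two propositions. In our introductory example, send every valuation up to \pounds 48 to zero, and every valuation above \pounds 52 to \pounds 52. This is an equilibrium preserving shift, similar to the `low values' treatment in Rasooly's experiments. The gap now equals 52 on $[0,0.48]$ and then jumps down to 4. It is neither continuous nor strictly decreasing, so step (i) is no longer available as written. Our chain of inequalities, by contrast, is unaffected.

To state this formally, read the inverse of a shifted distribution function $H$ as its quantile function, $H^{-1}(u)=\min\{x\ge0: H(x)\ge u\}$ for $u\in[0,1]$. This is weakly increasing, and for $F$ and $G$ it is the ordinary inverse.

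\begin{proposition}\label{prop3}
In the shifted market of Proposition \ref{prop1}, every Marshallian path has final price $p(T)=p^*$.
\end{proposition}

\section{Concluding remarks}\label{conclusion}

We have seen that a Marshallian path ends at the competitive price because it must pass through a buyer and a seller who both value the good at that price. Away from this pair, only the order of the valuations matters.

The argument also shows where care is needed in finite markets, which need not contain such a pair. Suppose that two buyers have valuations of \pounds 10 and \pounds 6, and two sellers have valuations of \pounds 0 and \pounds 7. The Marshallian order yields one trade, which could take place at \pounds 3. Yet at that price two units are demanded and only one is supplied. Here the equilibrium is pinned down by B\"ohm-Bawerk's other marginal pair, the first to be excluded, whose valuations do not enter condition 3.

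\appendix

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{prop1}]
Take either shift $\tau$ and a price $x$ in its interval $(a,b)$. The numbers $\tau(v)-x$ and $v-x$ have the same sign: both are negative if $v\le a$, they are equal if $a<v<b$, and both are positive if $v\ge b$. Hence the new excess demand
\[
\tilde e(x)=\mathbb P\big(\tau_b(V_b)\ge x\big)-\mathbb P\big(\tau_s(V_s)\le x\big)
\]
agrees with $e$ near $p^*$, and so has an isolated zero at $p^*$. Since $\tilde e$ is weakly decreasing, its zeros form an interval, which must therefore be $\{p^*\}$.\footnote{The plan of combining local agreement with monotonicity is Rasooly's. The comparison of signs replaces his calculation with conditional probabilities, and the last sentence replaces his case analysis.}
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop2}]
Since $p^*$ lies in both supports, the equations $q=G(p^*)=1-F(p^*)$ give $G^{-1}(q)=p^*=F^{-1}(1-q)$. So $q\le T$ by condition 2 of Definition \ref{def:path}. As $F^{-1}$ and $G^{-1}$ are weakly increasing, conditions 1 and 3 yield
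\[
p^*=G^{-1}(q)\le G^{-1}(T)\le p(T)\le F^{-1}(1-T)\le F^{-1}(1-q)=p^*.
\]
Thus $p(T)=p^*$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop3}]
Let $\tilde F$ and $\tilde G$ be the shifted distribution functions. By the comparison of signs above, they agree with $F$ and $G$ near $p^*$, where $F$ and $G$ are strictly increasing. So $\tilde G(p^*)=q$, while $\tilde G(x)<q$ for $x$ just below $p^*$ and hence for all $x<p^*$. This gives $\tilde G^{-1}(q)=p^*$, and in the same way $\tilde F^{-1}(1-q)=p^*$. Thus \eqref{touch} holds in the shifted market, and the proof of Proposition \ref{prop2} applies from its second sentence onward, with $\tilde F$ and $\tilde G$ in place of $F$ and $G$.
\end{proof}

\end{document}
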